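# Fast optical polarization synthesis beyond the limit set by spatial inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a method to remove the spatial polarization inhomogeneities that limit fast polarization synthesizers. It works for all polarization states at once and needs no knowledge of the inhomogeneity pattern. The synthesized beam traverses a short two-mirror resonator with a hard aperture and a round-trip Gouy phase slightly above 90°. Within paraxial optics, we prove a bound on the output depolarization that covers all transverse mode orders, birefringent mirrors, and modulated input. For the synthesizer of Robens *et al.* [Phys. Rev. Applied **9**, 034016 (2018)] and stated mirror specifications, the spatial contribution to the extinction ratio falls from $5\times10^{-5}$ to below $1.3\times10^{-8}$. The filter transmits more than 83% of the power and has a cutoff frequency of 1.3 MHz. The degree of polarization is then predicted to rise from 99.99% to about 99.9998%, where electronic noise takes over. The work is theoretical and reports no measurement or simulation.

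## I. Introduction

State-dependent optical lattices need light whose state of polarization (SOP) can be changed within microseconds while remaining uniform across the beam. Robens *et al.* [1] met this need by combining two phase-locked beams of opposite helicity. They measured a bandwidth of 800 kHz and an extinction ratio of $5\times10^{-5}$, that is, a degree of polarization (DOP) of 99.99%. Temporal noise contributed less than $10^{-6}$. The remainder was a static variation of the SOP over the beam profile, which they attributed to stress in a fiber collimator.

We are not aware of a fast synthesizer with a markedly higher DOP. The apparatus of Ref. [1] has since been used for time-optimal atom transport [2]. Integrated synthesizers are compact and can be much faster [3,4], with an extinction of about 42 dB reported in Ref. [3]. Extinction ratios of $10^{-8}$ to $10^{-10}$ have been reached in confocal arrangements [5], but for fixed polarizations and with a mode filter placed behind the analyzer. Fibers preserve their two eigenpolarizations well, hollow-core fibers especially so [6,7], but their output must still be collimated.

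A polarizer cannot clean a beam whose SOP is meant to vary. Resonant mode cleaners are the established tool for cleaning the spatial mode instead [8,9], and filter cavities have been used to transmit polarization qubits [10]. Their usual mode-by-mode analysis, however, gives no guarantee against an unknown distortion. Without an aperture, some higher order is always nearly resonant. With an aperture, the round-trip operator [11] is not normal, so its eigenvalues do not bound its response.

In this work, we supply such a guarantee. We prove an explicit gap that separates the fundamental mode of a hard-apertured resonator from all other fields. From it we derive a nonperturbative bound on the depolarization at any SOP. The bound shows that upstream errors are suppressed quadratically in the mirror transmission, and that the inhomogeneous birefringence of the mirrors is not amplified by the finesse. To our knowledge, the gap and the bound are new. The mode cleaner itself is not.

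Section II introduces the scheme and its model. Section III derives the gap, the DOP, the transmission, and the bandwidth, and evaluates them for three designs.

## II. Resonator-filtered polarization synthesizer

### A. Polarization filtering

Let $E(\mathbf r)\in\mathbb C^2$ be the transverse field and $\|E\|^2$ its power. An analyzer with unit Jones vector $e$ transmits the scalar field $e^\dagger E$. The extinction ratio is

$$
\eta=\min_e\frac{\|e^\dagger E\|^2}{\|E\|^2}=\frac{1-\mathrm{DOP}}{2}.\tag{1}
$$

It vanishes exactly when $E$ is one spatial mode times one Jones vector. A polarization-independent projector onto a single mode would therefore give $\eta=0$ for every SOP.

A pinhole is a poor approximation to such a projector. If it passes 85% of a Gaussian beam, it still passes about 56% of a first-order mode. A resonator does much better, provided that no higher order resonates.

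The idea is to let the Gouy phase reject the low orders and the aperture reject the high ones. With a Gouy phase near 90°, orders $n$ and $n\pm2$ cannot resonate together. A field of high order can fit inside the aperture only by superposing these orders. It must therefore contain a strongly nonresonant part.

### B. Proposed setup

The resonator follows all wave plates and pickup plates of the synthesizer, so the existing control loops are unchanged. Light enters through a concave mirror of radius of curvature $R_c$ and leaves through a flat mirror at distance $L$. The flat mirror is masked outside a disk of radius $a$. Each mirror has power transmission $T$ and loss $\mathcal L$, and we set $\Gamma=T+\mathcal L$ and $\rho=1-\Gamma$. The round-trip time $\tau$, Gouy phase $\zeta$, and waist $w_0$ are [12]

$$
\tau=\frac{2L}{c},\qquad \cos\zeta=1-\frac{2L}{R_c},\qquad w_0^2=\frac{\lambda R_c\sin\zeta}{2\pi}.
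$$

The laser is locked to the Gaussian mode $u_0$. Without the mask, a round trip is the unitary operator $U$ that multiplies each Laguerre–Gauss mode of order $n$ by $e^{in\zeta}$. Let $P$ be the projector onto the disk. On scalar fields confined to the disk, the round trip is $M=PUP$. We define

$$
x=\frac{2a^2}{w_0^2},\qquad \xi=(e^x-1)^{-1/2},\qquad u=\frac{Pu_0}{\|Pu_0\|},\qquad Q=1-|u\rangle\langle u|.
$$

The field $z=u-u_0/\|Pu_0\|$ has norm $\xi$. Since $Uu_0=u_0$, we have $Mu=u+PUz$, and likewise for $M^\dagger$. Hence

$$
\|QMu\|\le\xi,\qquad\|QM^\dagger u\|\le\xi.\tag{2}
$$

With birefringent mirrors, the transmitted field obeys

$$
E(t)=\rho\,(MJ+B)\,E(t-\tau)+T\,F(t).\tag{3}
$$

Here $J$ is a uniform unitary Jones matrix with $\|J-1\|\le\beta$. The operator $B$ contains all remaining imperfections and is arbitrary, except that $\|B\|\le b$ and $\|MJ+B\|\le1$. A retardance $\varphi$ per reflection adds at most $\varphi/2$ to $\beta$ if it is uniform, and to $b$ otherwise.

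The source is $F=PF_{\rm in}$, where $F_{\rm in}$ is the incoming beam propagated to the flat mirror. We normalize its peak power to 1 and make three assumptions:

1. At each time, some analyzer $e_{\rm in}$ transmits a power of at most $\eta_{\rm in}$.
2. The power outside the Gaussian mode is at most $\mu$, so that $\|QF\|\le\sqrt\mu$.
3. The spectrum lies within angular frequencies $\pm\Omega_0$ of the resonance.

All upstream optics, including the input mirror's substrate, count toward $\eta_{\rm in}$ and $\mu$. No smoothness of the distortion is assumed.

## III. Characterization of the filtered synthesizer

We first summarize the results. Section III A shows that, for suitable $\zeta$, there is a gap $g>0$ such that

$$
\mathrm{Re}\,\langle f,(1-M)f\rangle\ge g\|f\|^2\tag{4}
$$

for every field $f$ in the disk with $f\perp u$. For $x=12$ and $95.7^\circ\le\zeta\le96^\circ$, one may take $g=0.045$.

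Let $E_u=\langle u,E\rangle$ be the Jones vector of the fundamental mode and $A=|E_u|$ its amplitude. Section III B shows that, for every SOP and at every time with $A>0$,

$$
\boxed{\;\sqrt{\eta_{\rm out}}\le\frac{(1+m)\,(T\sqrt{\eta_{\rm in}}+b)+(m+h)\,d}{g\,A}\;}\tag{5}
$$

where

$$
d=\beta+\Omega_0\tau,\qquad m=\frac{\sqrt\mu}{A},\qquad h=\xi+\frac{T\sqrt\mu+\xi+b+d}{g}.
$$

Section III C shows that $A$ is close to 1 in the regime of interest. Thus $\eta_{\rm in}$ is multiplied by about $(T/g)^2$. The mirror inhomogeneity enters as $b/g$, rather than with the finesse enhancement $b/T$. Uniform birefringence and modulation carry the additional small factor $m+h$. Section III D gives numbers, and Sec. III E lists what the model omits.

### A. Transverse-mode gap

Choose an integer $q\ge15$ with $q\equiv3\pmod4$, and an aperture with $2\le x<q+1$. Let

$$
\zeta=\frac\pi2+\delta,\qquad0<\delta\le\frac{\pi}{2q},\qquad0<W\le1-\cos4\delta,\qquad\alpha=\frac{x}{2q+2-x}.
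$$

We prove that Eq. (4) holds with

$$
g=W(1-\alpha^2)-\frac{W^2\alpha^2(1+\alpha)^2}{1.8-W-W(1+\alpha)^2}.\tag{6}
$$

Let $f$ be a normalized field in the disk with $f\perp u$, and let $f_{nl}$ be its Laguerre–Gauss coefficients. Because $Pf=f$, we have $f_{00}=0$ and

$$
\mathrm{Re}\,\langle f,(1-M)f\rangle=\sum_{n\ge1,\,l}(1-\cos n\zeta)\,|f_{nl}|^2.\tag{7}
$$

We call an order $n\ge1$ *resonant* if $1-\cos n\zeta<W$. In that case $n\zeta$ is less than $4\delta$ away from a multiple of $2\pi$.

First, no order below $q$ is resonant. For $n<q$ with $n\equiv0,1,2\pmod4$, the phase $n\zeta$ modulo $2\pi$ lies in $[4\delta,3\pi/2]$. For $n\equiv3\pmod 4$, we have $n\le q-4$, and the phase is $3\pi/2+n\delta\le2\pi-4\delta$.

Second, the *neighbors* $n\pm2$ of a resonant order have phases within $6\delta\le\pi/5$ of $\pi$. Their weight in Eq. (7) therefore exceeds 1.8.

Third, the aperture links resonant orders to their neighbors. With $X=2r^2/w_0^2$, the Laguerre recurrence reads

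$$
(Xf)_{nl}=(n+1)f_{nl}-c_{n+2,l}\,f_{n+2,l}-c_{nl}\,f_{n-2,l},\qquad c_{nl}=\tfrac12\sqrt{n^2-l^2}\le\frac n2.
$$

Since $0\le X\le x$ on the disk, the field $f'=(X-x/2)f$ has norm at most $x/2$. For resonant $n$, we solve for

$$
f_{nl}=\frac{f'_{nl}+c_{n+2,l}\,f_{n+2,l}+c_{nl}\,f_{n-2,l}}{n+1-x/2}.
$$

The ratios of $1$, $n+2$, and $n$ to the denominator are all nonincreasing in $n$, so they are bounded by their values at $n=q$. Let $s_r$ and $s_b$ be the norms of the parts of $f$ in the resonant orders and in their neighbors. The triangle inequality gives

$$
s_r\le\frac{x/2+(q+1)s_b}{q+1-x/2}=\alpha+(1+\alpha)s_b.
$$

All other orders have weight at least $W$. The sum in Eq. (7) is thus at least

$$
W(1-s_r^2-s_b^2)+1.8\,s_b^2\;\ge\;W(1-\alpha^2)-2W\alpha(1+\alpha)s_b+\left[1.8-W-W(1+\alpha)^2\right]s_b^2 .
$$

The bracket is positive because $W<0.087$ and $\alpha<1$. Minimizing over $s_b$ yields Eq. (6), which completes the proof.

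For $x=12$ and $q=15$, we have $\alpha=0.6$. The choice $W=0.078$ is admissible for $5.7^\circ\le\delta\le6^\circ$ and gives $g>0.046$. We use $g=0.045$ below. For $R_c=10$ mm, this range of $\delta$ is a 26-µm-wide window around $L=5.51$ mm.

For general $x\ge12$, take the smallest admissible $q\ge3x/2-1$, with $\delta=\pi/2q$ and $W=1-\cos(2\pi/q)$. Then $\alpha\le1/2$, $W>19/q^2$, and $q<7x/4$. Equation (6) gives

$$
g\ge0.71\,W\ge4/x^2.\tag{8}
$$

The gap thus shrinks at most algebraically with the aperture size, whereas the clipping loss $e^{-x}$ falls exponentially.

### B. Degree of polarization

We now prove Eq. (5). Since $g\le1$, Eq. (4) also holds with $\rho M$ in place of $M$.

Iterating Eq. (3) gives

$$
E(t)=T\sum_{j\ge0}\rho^j(MJ+B)^jF(t-j\tau).
$$

Hence $\|E\|\le T/\Gamma\le1$, and $E$ has the same band limit as $F$. We rewrite Eq. (3) as

$$
(1-\rho M)E(t)=TF(t)+S(t),\qquad S(t)=\rho BE(t-\tau)+\rho M\,[JE(t-\tau)-E(t)].\tag{9}
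$$

Bernstein's inequality [13] states that a bounded function with spectrum in $[-\Omega_0,\Omega_0]$ satisfies $\sup|\dot\phi|\le\Omega_0\sup|\phi|$. It extends to fields by taking inner products with unit vectors. Consequently, $\|S\|\le b+d$.

The part of $S$ outside the fundamental mode is smaller still. Take the inner product of Eq. (9) with $QE$ and use Eqs. (2) and (4):

$$
g\|QE\|\le T\sqrt\mu+\xi+b+d.
$$

It follows that $\|QE\|\le h-\xi$ and $\|QME\|\le h$ at all times. The operator $QM$ commutes with $J$ and with time shifts. Bernstein's inequality, applied now to $QME$, gives

$$
\|QS\|\le b+hd.\tag{10}
$$

Next, fix a time and choose the analyzer $e$ with $e^\dagger E_u=0$. The leakage field $f=e^\dagger E$ is then orthogonal to $u$. Because $M$ does not act on polarization, $(1-\rho M)f=Te^\dagger F+e^\dagger S$. Taking the inner product with $f$, we obtain

$$
g\|f\|\le T\|Qe^\dagger F\|+b+hd.\tag{11}
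$$

It remains to compare $e$ with the input analyzer. Write $e=c_1e_{\rm in}+c_2e_{\rm in}^\perp$, where $|c_2|=|e_{\rm in}^\dagger E_u|/A$. Then

$$
\|Qe^\dagger F\|\le\sqrt{\eta_{\rm in}}+|c_2|\sqrt\mu .
$$

Applying $e_{\rm in}^\dagger$ to Eq. (9) and using $\|(1-\rho M)^{-1}\|\le1/\Gamma\le1/T$, we find

$$
T\,|e_{\rm in}^\dagger E_u|\le T\sqrt{\eta_{\rm in}}+b+d.
$$

Inserting both estimates into Eq. (11) gives

$$
g\|f\|\le(1+m)(T\sqrt{\eta_{\rm in}}+b)+(m+h)d.
$$

Since $\eta_{\rm out}\le\|f\|^2/A^2$, this proves Eq. (5).

The beam must still cross the substrate of the flat mirror, which the resonator cannot clean. We treat it as a thin plate whose unitary Jones matrix satisfies $\|J_s(\mathbf r)-J_s(0)\|\le Gr/2$, up to a scalar phase. Here $G$ bounds the retardance gradient. With the analyzer $J_s(0)e$, the leakage amplitude grows by at most $G\|rE\|/2$. Moreover, $\|rE\|\le Aw_0/\sqrt2+a\|QE\|$. The substrate therefore adds at most

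$$
\frac G2\left(\frac{w_0}{\sqrt2}+\frac{ah}{A}\right)\tag{12}
$$

to $\sqrt{\eta_{\rm out}}$. This term is small because the substrate sits at the waist.

### C. Transmission and modulation bandwidth

We eliminate the higher orders by a Schur-complement (Feshbach) argument. By Eq. (4), the operator $Q(1-\rho M^\dagger)Q$ is invertible on the fields orthogonal to $u$. There is thus a unique $v=u+y$, with $y\perp u$, such that $Q(1-\rho M^\dagger)v=0$. Equation (2) gives $\|y\|\le\xi/g$. By construction, there is a number $\sigma$ such that

$$
\langle v,(1-\rho M)f\rangle=\sigma\langle u,f\rangle\quad\text{for all }f\text{ in the disk}.\tag{13}
$$

Let $D=\|(1-U^\dagger)v\|$. Setting $f=v$ in Eq. (13) gives $\mathrm{Re}\,\sigma=\Gamma\|v\|^2+\rho D^2/2$. Setting $f=u$ and using $(1-U)u=(1-U)z$ gives $|\sigma-\Gamma|\le\rho\xi D$. Together these imply $D\le2\xi$, and therefore

$$
\mathrm{Re}\,\sigma\ge\Gamma,\qquad|\sigma-\Gamma|\le2\xi^2.\tag{14}
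$$

Equations (9) and (13) yield $\sigma E_u=T\langle v,F\rangle+\langle v,S\rangle$. At unit input power, $|\langle u,F\rangle|\ge\sqrt{(1-e^{-x})(1-\mu)}-\xi\sqrt\mu$. Hence

$$
A\ge\frac{T\left[\sqrt{(1-e^{-x})(1-\mu)}-\xi(1+1/g)\sqrt\mu\right]-(b+d)\sqrt{1+\xi^2/g^2}}{\Gamma+2\xi^2}.\tag{15}
$$

The power transmission is at least $A^2$. For static input, $E_u$ depends linearly on the two complex amplitudes set by the synthesizer. When the right side of Eq. (15) is positive, this $2\times2$ map is invertible. A single calibration then restores access to the Poincaré sphere.

These bounds are nearly optimal in their dependence on $T$. Consider static input and ideal mirrors, $\mathcal L=\beta=b=0$, and choose $x=\ln(1/T)+4$. Equations (5), (8), and (15) then give, as $T\to0$ at fixed $\mu<1$,

$$
\eta_{\rm out}=O\!\left(T^2\ln^4(1/T)\right)\eta_{\rm in},
$$

with the transmission bounded away from zero. Conversely, any passive polarization-independent round trip satisfies $T\|e^\dagger F\|=\|(1-\rho M)e^\dagger E\|\le2\|e^\dagger E\|$ and $\|E\|\le\|F\|$. Thus $\eta_{\rm out}$ is at least $T^2/4$ times the extinction ratio of $F$. No choice of aperture or Gouy phase can improve on our scaling by more than the logarithmic factor.

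To obtain the frequency response, we neglect birefringence and define $C=\langle v,E\rangle$. Equations (3) and (13) give

$$
C(t)-C(t-\tau)+\sigma E_u(t-\tau)=T\langle v,F(t)\rangle .
$$

The difference $|C-E_u|$ is at most $\xi h/g$, which is below 0.004 for the designs considered here. Neglecting it, we find for $\Omega_0\tau\ll1$ the familiar single-pole response

$$
\tau\dot C+\sigma C\simeq T\langle v,F\rangle,\qquad\nu_c=\frac{\mathrm{Re}\,\sigma}{2\pi\tau}\ge\frac{\Gamma}{2\pi\tau}.\tag{16}
$$

The pole can be canceled by pre-emphasis, in the spirit of the deconvolved ramps of Ref. [2]. To produce $C(t)$, one programs amplitudes proportional to $C+\tau\dot C/\sigma$. This preserves the small-signal bandwidth of the synthesizer. A steady rotation of the Stokes vector at frequency $\nu_{\rm rot}$ costs a power factor of about $1+(\nu_{\rm rot}/2\nu_c)^2$.

### D. Expected performance

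We take $\lambda=866$ nm and $\eta_{\rm in}=5\times10^{-5}$ from Ref. [1], and use $x=12$ and $g=0.045$. The remaining parameters are specifications that we assume:

- The mode mismatch is $\mu=0.02$, and the loss per mirror is $\mathcal L=5\times10^{-6}$.
- The uniform birefringence is $\beta=T/100$, or 3 µrad per reflection for $T=3\times10^{-4}$. Values up to 2 µrad have been measured on mirrors of higher reflectivity [14], and the retardance tends to grow as the reflectivity decreases [15].
- The nonuniform birefringence is $b=10^{-6}$, or 1 µrad per reflection.
- The substrate has $G=5\times10^{-4}$ rad/mm. This corresponds to $\Delta n=10^{-7}$ in a 2-mm plate, changing by its full value over 3 mm.

**Table I.** Three filter designs. The spatial extinction ratios are upper bounds from Eqs. (5), (12), and (15), valid for every SOP that meets the input assumptions. The last two rows refer to a steady rotation of the Stokes vector, with $\Omega_0=\pi\nu_{\rm rot}$. A rate of 50 kHz corresponds to one lattice site in 20 µs.

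| | I | II | III |
|---|---|---|---|
| $T$ | $3\times10^{-3}$ | $3\times10^{-4}$ | $10^{-4}$ |
| $R_c$, $L$ (mm) | 10, 5.51 | 10, 5.51 | 100, 55.1 |
| $w_0$, $a$ (µm) | 37, 91 | 37, 91 | 117, 287 |
| Filter cutoff $\nu_c$ | 13 MHz | 1.3 MHz | 45–51 kHz |
| Static transmission | $\ge93\%$ | $\ge83\%$ | $\ge67\%$ |
| $\eta$, static | $5.6\times10^{-7}$ | $1.3\times10^{-8}$ | $7.5\times10^{-9}$ |
| $\eta$, $\nu_{\rm rot}=50$ kHz | $6.0\times10^{-7}$ | $2.1\times10^{-8}$ | $4.8\times10^{-6}$ |
| $\eta$, $\nu_{\rm rot}=800$ kHz | $1.6\times10^{-6}$ | $1.3\times10^{-6}$ | – |

As an example, design II at rest has $\xi=2.48\times10^{-3}$, $A\ge0.915$, $m\le0.155$, and $h\le0.059$. Equation (5) gives $1.04\times10^{-4}$, and Eq. (12) adds $8.1\times10^{-6}$. The square of the sum is below $1.3\times10^{-8}$, more than 3000 times smaller than the value measured in Ref. [1].

The result is tolerant of the input quality. For a tenfold worse input, $\eta_{\rm in}=5\times10^{-4}$, the bound is still $5.8\times10^{-8}$. The filter can therefore also follow a faster but less pure modulator, which would be needed to exploit the cutoff of design I.

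Temporal noise must be added to these figures. Let $S_\psi$ and $S_\chi$ be the noise spectral densities of the azimuth and latitude of the Stokes vector. For small fluctuations about a linear polarization, the approximation in Eq. (16) gives

$$
\eta_{\rm noise}\simeq\frac14\int_0^\infty\frac{S_\psi(\nu)+S_\chi(\nu)}{1+\nu^2/\nu_c^2}\,d\nu.\tag{17}
$$

Whatever the spectra, this does not exceed the unfiltered value, which is at most about $8.4\times10^{-7}$ in Ref. [1]. Design II thus gives a total $\eta\lesssim9\times10^{-7}$, or a DOP of 99.9998%, with the existing electronics.

Design III also filters the noise, because pre-emphasis boosts the programmed waveform but not the noise added after it. Reference [1] quotes $S_\psi\approx1.3\times10^{-12}\ \mathrm{rad^2/Hz}$ at 117 kHz, with much smaller intensity noise. If the spectrum were flat at this level, the total at rest would be $\eta\approx3.4\times10^{-8}$, a DOP above 99.99999%. This last figure is conditional, since excess noise below $\nu_c$ passes unattenuated.

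### E. Effects outside the model

Equations (5), (6), (12), and (15) are rigorous within the model of Sec. II B. Two vectorial effects lie outside it, and for these we have only order-of-magnitude estimates.

Nonparaxial corrections and the angular dependence of the coatings have a relative amplitude of order $(kw_0)^{-2}$, with $k=2\pi/\lambda$. At leading order they couple the Gaussian mode to the antiresonant order $n=2$. We estimate their contribution as $(kw_0)^{-4}\approx2\times10^{-10}$ for design II.

Diffraction at the mask depends on polarization. Sommerfeld's half-plane solution puts a fraction of about $xe^{-x}\theta/(2\pi ka)$ of such light into a cone of half-angle $\theta$. This is $10^{-9}$ for $\theta=0.05$.

An implementation must also address the following points:

- **Mirror figure.** A polarization-independent phase error of at most $\varphi$ per round trip leaves Eq. (5) valid with $g\to g-\varphi$ and $\xi\to\xi+\varphi$. Its effect on the transmission is not included in Eq. (15).
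- **Frequency lock.** A fluctuating detuning $\Delta\nu$ changes the Jones vector by roughly $(\beta/\Gamma)\Delta\nu/\nu_c$. The lock should hold $\Delta\nu$ below about $\nu_c/100$.
- **Circulating power.** In design II, 20 mW of output corresponds to 67 W inside the resonator. Light-induced birefringence [16] must stay within $\beta$ and $b$.
- **Optical lattices.** The resonator delays and filters the laser's common phase noise. The counterpropagating beam needs a matching filter, or this noise will shake the lattice.
- **Downstream optics.** Later lenses and vacuum windows are not cleaned. Each adds a term like Eq. (12), set by its own gradient and the local beam size.

## IV. Conclusions and outlook

We have shown that a hard-apertured resonator with a Gouy phase near 96° suppresses arbitrary spatial polarization errors of a synthesized beam, for all SOPs and during modulation. The suppression scales as $T^2$, which is optimal for a single resonator with a fixed polarization-independent round trip, up to logarithms. With the stated specifications, the dominant error of Ref. [1] drops by more than three orders of magnitude, and the filter cutoff lies above the synthesizer's bandwidth. The DOP is then limited by the control electronics.

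These are predictions, and they remain to be tested. The least certain input is the nonuniform mirror birefringence $b$, for which we have assumed a value. A direct test would repeat the extinction measurement of Ref. [1] behind the resonator. Using the flat mirror as the vacuum window would remove one further source of depolarization between the filter and the atoms.
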